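\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\dC}{\partial\mathcal C}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Nb}{\mathcal N}
\newcommand{\Lo}{\mathcal L}
\newcommand{\dd}{\mathsf d}
\newcommand{\jz}{\langle\zeta\rangle}
\newcommand{\av}{\mathbf E}
\newcommand{\eps}{\varepsilon}

\title{Eigenvalues below the essential spectrum in regular Hilbert geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the essential spectrum of the Finsler--Laplace operator of a regular $n$-dimensional Hilbert geometry is the whole half-line $[(n-1)^2/4,\infty)$, and that there is no other spectrum if the convex set is $C^{2,\alpha}$-close to an ellipsoid. This disproves a rigidity conjecture of Barthelm\'e, Colbois, Crampon and Verovic in every dimension. There are finitely many eigenvalues below $(n-1)^2/4$ if the curvature of the boundary has modulus of continuity $o(|\ln t|^{-1/2})$, and this condition is sharp. A generic regular Hilbert geometry has infinitely many.
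\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Hilbert geometry of an ellipsoid is the hyperbolic space, whose spectrum is $[(n-1)^2/4,\infty)$. The Finsler Laplacian of \cite{Bar} makes it possible to ask what becomes of this spectrum when the ellipsoid is deformed. For regular Hilbert geometries, Barthelm\'e, Colbois, Crampon and Verovic \cite{BCCV} proved that the bottom $\lambda_1$ of the spectrum satisfies
\begin{equation}\label{eq:BCCV}
0<\lambda_1(\C)\leqslant \inf\sigma_{\mathrm{ess}}(\C)=\frac{(n-1)^2}{4}.
\end{equation}
They obtained any finite number of small eigenvalues by approximating simplices, and conjectured that $\lambda_1(\C)=(n-1)^2/4$ holds only for ellipsoids. Here we determine the whole essential spectrum, show that the conjecture is false, and find the regularity of the boundary at which infinitely many eigenvalues can appear.

\subsection{Regular Hilbert geometries}

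Let $\C\subset\R^n$, $n\geqslant2$, be an open convex set containing no line. Its Hilbert metric $d_\C$ is the length metric of the norms
\[
F(x,v)=\frac{|v|}{2}\left(\frac1{|x-x^-|}+\frac1{|x-x^+|}\right),
\]
where $x^\pm$ are the endpoints, possibly at infinity, of $\C\cap(x+\R v)$. We call $\C$ \emph{regular} if it is bounded and $\dC$ is $C^2$ with positive principal curvatures. We view the second fundamental form $\mathrm{II}$ of $\dC$ as an $n\times n$ matrix vanishing on the normal, and set
\[
\omega_\C(t)=\sup\{|\mathrm{II}_x-\mathrm{II}_{x'}| : x,x'\in\dC,\ |x-x'|\leqslant t\}.
\]
We write $\Nb(\C)$ for the number of eigenvalues of the Finsler Laplacian strictly below $(n-1)^2/4$, counted with multiplicity.

\subsection{Main results}

\begin{thmintro}\label{thm:ess}
Every regular Hilbert geometry satisfies $\sigma_{\mathrm{ess}}(\C)=[(n-1)^2/4,\infty)$.
\end{thmintro}

The next theorem is our main result.

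\begin{thmintro}\label{thm:finite}
For every $\Lambda\geqslant1$ there is $\kappa=\kappa(n,\Lambda)>0$ with the following property. Fix $t_0\in(0,1)$, and let $\mathcal K$ be the class of regular convex sets with principal curvatures in $[\Lambda^{-1},\Lambda]$ such that
\[
\omega_\C(t)\leqslant\kappa\,|\ln t|^{-1/2}\qquad\text{for }0<t\leqslant t_0 .
\]
\begin{enumerate}
\item For every $\C\in\mathcal K$, the number $\Nb(\C)$ is finite.
\item Let $\mathcal E$ be an ellipsoid. If $\C\in\mathcal K$ is close enough to $\mathcal E$ in the Hausdorff distance, then its spectrum is exactly $[(n-1)^2/4,\infty)$.
\end{enumerate}
\end{thmintro}

Some comments are in order.
\begin{itemize}
\item By (2), $\lambda_1=(n-1)^2/4$ on a whole $C^{2,\alpha}$-neighborhood of each ellipsoid, for any $\alpha\in(0,1]$. For instance, $\{|x|^2+\eps x_1^4<1\}$ is a counterexample to the conjecture of \cite{BCCV} for all small $\eps>0$.
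\item By (1), $\Nb(\C)$ is finite whenever $\omega_\C(t)=o(|\ln t|^{-1/2})$, and so whenever $\dC$ is $C^{2,\alpha}$.
\item Vernicos \cite{Ver} proved the bound $(n-1)^2/4$ for a different, non-linear, spectral gap, and recorded a question of Colbois on its equality case. We do not treat that functional. For the operator studied here, Barthelm\'e \cite{Bar2} showed that the entropy bound behind \eqref{eq:BCCV} can fail for non-reversible Finsler metrics.
\item In Riemannian geometry, Lee \cite{Lee} found a similar lack of rigidity for asymptotically hyperbolic Einstein metrics. Akutagawa and Kumura \cite{AK} used Hardy inequalities to decide whether the discrete spectrum is finite, and we follow this strategy. The difficulty is that the metric may approach its model only at the rate $r^{-1/2}$ at distance $r$, whereas Hardy's inequality absorbs potentials of size $r^{-2}$. The proof rests on a cancellation of the first-order terms.
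\end{itemize}

The last result shows that $o(|\ln t|^{-1/2})$ cannot be replaced by $O(|\ln t|^{-1/2})$. It also shows that the conjectured strict inequality does hold generically.

\begin{thmintro}\label{thm:infinite}
Give the space of regular convex sets in $\R^n$ the $C^2$ topology of their boundaries. The sets with $\Nb(\C)=\infty$ form a dense $G_\delta$. Those which satisfy both $\Nb(\C)=\infty$ and $\omega_\C(t)=O(|\ln t|^{-1/2})$ are still dense.
\end{thmintro}

\subsection*{Structure of this paper}
Section \ref{sec:prelim} expresses the energy through mixed volumes. Section \ref{sec:infinity} introduces coordinates near the boundary, and Section \ref{sec:ess} deduces Theorem \ref{thm:ess}. In Section \ref{sec:finite} we prove a Hardy inequality at infinity, and then Theorem \ref{thm:finite}. In Section \ref{sec:infinite} we compute the effect of a small oscillation of the boundary and prove Theorem \ref{thm:infinite}.

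\section{Preliminaries}\label{sec:prelim}

Throughout, $m=n-1$, $\rho=m/2$ and $\jz=(1+|\zeta|^2)^{1/2}$. Test functions are Lipschitz with compact support.

\subsection{Finsler Laplacian and mixed volumes}

Let $A=\sum_i\partial_{v_i}F\,dx_i$ be the Hilbert form on the bundle $H\C$ of tangent directions. Up to a common dimensional factor, the $L^2$-norm and the energy of \cite{Bar,BCCV} are
\begin{equation}\label{eq:liouville}
\|f\|^2=\int_\C f^2\,\Omega=\int_{H\C}f^2\,|A\wedge dA^m|,\qquad
E(f)=\int_\C\sigma(df,df)\,\Omega=n\int_{H\C}\Big(\frac{df(v)}{F(v)}\Big)^2|A\wedge dA^m| .
\end{equation}
Here $\Omega$ is the Holmes--Thompson volume and $\sigma$ is the symbol. The Finsler Laplacian $-\Delta$ is the self-adjoint operator associated with the closure of $E$.

A norm $h$ on $\R^n$ is the support function of its dual unit ball. Let $S_h$ be the surface area measure of that ball, normalized so that the Euclidean norm gives the uniform probability $dv$ on $\mathbb S^m$. If $h\in C^{1,1}(\mathbb S^m)$, then $dS_h=\det(\nabla^2h+hI)\,dv$. Set
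\[
W(h)=\int h\,dS_h,\qquad \Sy(h)(\xi,\xi)=n\int \frac{\xi(v)^2}{h(v)}\,dS_h(v).
\]
If $h$ is the expression of $F(x,\cdot)$ in a frame, then $|A\wedge dA^m|$ is a constant multiple of $h\,dS_h$ times the volume form of the frame. So we may take $W(h)$ as the density of $\Omega$, and $\sigma=\Sy(h)/W(h)$. This quadratic form is the one attached to the dual ball by Lutwak, Yang and Zhang \cite{LYZ}. It is positive definite, and at most $n$ times the square of the dual norm. Both $W$ and $\Sy$ are continuous under uniform convergence on $\mathbb S^m$. We refer to \cite{Sch} for surface area measures and mixed volumes.

For a positive definite $m\times m$ matrix $G$, let $h_G(w,a)=(G(w,w)+a^2)^{1/2}$ on $\R^m\times\R$. Then
\begin{equation}\label{eq:hG}
W(h_G)=\sqrt{\det G},\qquad \Sy(h_G)=\sqrt{\det G}\;\mathrm{diag}(G^{-1},1).
\end{equation}

\begin{lem}\label{lem:mixed}
Let $h,h_0$ be norms with values in $[L^{-1},L]$ on $\mathbb S^m$, with $\|h_0\|_{C^{1,1}}\leqslant L$. Let $\Phi$ be $W$ or an entry of $\Sy$. The following hold with constants depending only on $n$ and $L$.
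\begin{enumerate}
\item $|\Phi(h)-\Phi(h_0)|\leqslant C\|h-h_0\|_\infty$.
\item If $h_0=h_G$ and $\|h\|_{C^{1,1}}\leqslant L$, then
\[
\Phi(h)=\Phi(h_G)+\int(h-h_G)\Psi_G\,dv+O\big(\|h-h_G\|_{H^1(\mathbb S^m)}^2\big),
\]
where $\Psi_G(v)$ is smooth in $(G,v)$. For $\Phi=W$ and $\Phi=\Sy_{nn}$, it is even in $w$ and in $a$ separately.
\end{enumerate}
\end{lem}

\begin{proof}
The mixed volume extends to a symmetric $n$-linear form $V$ on differences of support functions, which we normalize by $V(f,h,\dots,h)=\int f\,dS_h$. A $C^{1,1}$ function $f$ is a difference of two support functions of size $O(\|f\|_{C^{1,1}})$. If $f_2,\dots,f_n$ are differences of bounded support functions, then $|V(f_1,\dots,f_n)|\leqslant C\|f_1\|_\infty$. We treat $\Sy$; the case of $W(h)=V(h,\dots,h)$ is simpler.

For (1), write $\Sy(h)(\xi,\xi)=nV(\xi^2/h_0,h,\dots,h)+O(\|h-h_0\|_\infty)$, and replace $h$ by $h_0$ in one argument at a time.

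For smooth functions, $V(f_1,\dots,f_n)=\int f_1\operatorname{tr}\big(T(\nabla^2f_2+f_2I)\big)dv$, where $T$ is a mixed cofactor tensor of the $\nabla^2f_i+f_iI$, $i\geqslant3$. The tensor $T$ is divergence free, by \cite{CY} and polarization. Integration by parts gives
\[
|V(f_1,\dots,f_n)|\leqslant C\|f_1\|_{H^1}\|f_2\|_{H^1}\prod_{i\geqslant3}\|f_i\|_{C^{1,1}},
\]
and this extends to $C^{1,1}$ functions by smoothing. Let $u=h-h_G$. Since $S_h$ has bounded density,
\[
\Sy(h)(\xi,\xi)=nV\big(\xi^2/h_G-\xi^2u/h_G^2,\ h_G+u,\dots,h_G+u\big)+O(\|u\|_{L^2}^2).
\]
The terms containing $u$ at least twice are $O(\|u\|_{H^1}^2)$. By symmetry of $V$, the linear terms are integrals of $u$ against smooth functions, which have all the symmetries common to $h_G$ and $\xi^2$.
\end{proof}

\subsection{The shifted energy}

Set $Q(f)=E(f)-\rho^2\|f\|^2$. By \eqref{eq:BCCV} and the Min-Max principle, $\Nb(\C)$ is the supremum of the dimensions of the spaces of test functions on which $Q$ is negative definite. If $\sum\psi_i^2=1$ on the support of $f$, expanding the squares gives the IMS localization formula
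\begin{equation}\label{eq:IMS}
Q(f)=\sum_iQ(\psi_if)-\int\sum_i\sigma(d\psi_i,d\psi_i)f^2\,\Omega .
\end{equation}
In hyperbolic space, $Q$ is positive with some room to spare. This is well known, see \cite{AK,BGG}; we include the version that we need.

\begin{lem}\label{lem:hyp}
In hyperbolic space with a base point $o$, we have $Q(f)\geqslant\frac14\int f^2\,(2+d(o,\cdot))^{-2}\,\Omega$.
\end{lem}

\begin{proof}
Let $\psi=2+\ln\cosh d(o,\cdot)$ and $T=|\nabla\psi|^2\in[0,1]$, so that $\Delta\psi=n-T$. Put $\beta=\rho-1/(2\psi)$ and $Y=\beta\nabla\psi$. Then
\[
\operatorname{div}Y-|Y|^2=(1-T)\,n\beta+T\Big(\rho^2+\frac1{4\psi^2}\Big)\geqslant\rho^2+\frac1{4\psi^2},
\]
because $n\beta\geqslant(2\rho+1)(\rho-\frac14)\geqslant\rho^2+\frac1{16}$. Now expand $\int|\nabla f+fY|^2\,\Omega\geqslant0$ and use $\psi\leqslant2+d(o,\cdot)$.
\end{proof}

\section{Behavior near the boundary}\label{sec:infinity}

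\subsection{Hilbert geometry of an epigraph}

Our local models are the sets $\C_g=\{(z,s)\in\R^m\times\R: s>g(z)\}$, where
\begin{equation}\label{eq:g}
g\in C^2(\R^m),\qquad \Lambda^{-1}I\leqslant H:=\nabla^2g\leqslant\Lambda I .
\end{equation}
Constants in this subsection depend only on $n$ and $\Lambda$. We use the coordinates $(z,r)$, where
\[
y=e^{-r}=\sqrt{2(s-g(z))}.
\]
We represent a tangent vector by $v=(w,a)$, with $dz=yw$ and $dr=a$. As a vector of $\R^n$, it is $(yw,\ y\nabla g(z)\cdot w-y^2a)$. In this frame the differential of a function $u$ is $Du=(y\nabla_zu,\partial_ru)$. Let $h=h_{z,r}$ be the Hilbert norm in this frame, and write $W=W(h)$, $\Sy=\Sy(h)$. For $f=y^\rho u$, we get $\|f\|^2=\int Wu^2\,dz\,dr$, and the shifted energy of $\C_g$ is
\begin{equation}\label{eq:Q}
Q_g(y^\rho u)=\int\Big(\Sy(Du,Du)-2\rho\,u\,\Sy(Du,dr)+\rho^2(\Sy_{nn}-W)u^2\Big)dz\,dr .
\end{equation}

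To compute $h$, set
\[
q(\zeta)=2y^{-2}\big(g(z+y\zeta)-g(z)-y\nabla g(z)\cdot\zeta\big).
\]
Adding $v$ to the base point gives a point of $\C_g$ exactly when $q(w)+2a<1$. Hence $h(v)=\frac12(p(v)+p(-v))$, where $p$ is the gauge of $\{q(w)+2a<1\}$. For $w\neq0$, the equation $q(w/p)+2a/p=1$ gives
\begin{equation}\label{eq:p}
p=a+\sqrt{a^2+p^2q(w/p)},\qquad p^2q(w/p)=2\int_0^1(1-t)\,H(z+tyw/p)(w,w)\,dt .
\end{equation}

We parametrize $\mathbb S^m\smallsetminus\{(0,-1)\}$ by $\zeta=w/p\in\R^m$, so that $v=p\cdot(\zeta,\frac12(1-q(\zeta)))$. Put $N=1+\zeta\cdot\nabla q(\zeta)-q(\zeta)$. Then, with a dimensional constant $c_n$,
\begin{equation}\label{eq:stereo}
N\asymp\jz^2,\qquad p\asymp\jz^{-2},\qquad \nabla p=\frac{(\nabla q(\zeta),2)}{N},\qquad dv=c_np^nN\,d\zeta\asymp\jz^{-2m}d\zeta .
\end{equation}
These formulas hold for any $C^2$ function $q$ with $q(0)=0$, $\nabla q(0)=0$ and $2\Lambda^{-1}I\leqslant\nabla^2q\leqslant2\Lambda I$.

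\begin{lem}\label{lem:norms}
On $\mathbb S^m$, we have $C^{-1}\leqslant h\leqslant C$, $\|h\|_{C^{1,1}}\leqslant C$ and
\[
\|h-h_{H(z)}\|_\infty\leqslant C\sup_{\zeta\in\R^m}\jz^{-2}|H(z+y\zeta)-H(z)| .
\]
In particular, $W\asymp1$, $\Sy\asymp I$, and $h_{z,r}\to h_{H(z)}$ as $r\to+\infty$, locally uniformly in $z$.
\end{lem}

\begin{proof}
The first and third bounds follow from \eqref{eq:p} and $|w|\leqslant C\jz^{-1}$. Differentiating $q(w/p)+2a/p=1$ twice in the direction $v'=(w',a')$ gives
\[
\nabla^2p(v',v')=(pN)^{-1}\,\nabla^2q(\zeta)\big(w'-dp(v')\zeta,\ w'-dp(v')\zeta\big),
\]
which is $O(|v'|^2)$ by \eqref{eq:stereo}. As $\nabla p\to0$ at $(0,-1)$, we obtain the $C^{1,1}$ bound. The bounds on $W$ and $\Sy$ hold because $h$ stays in a compact set of norms.
\end{proof}

\begin{lem}\label{lem:local}
Suppose that $\C$ and $\C_g$ coincide in the Euclidean ball of radius $b\leqslant1$ around a point of $\C_g$ at which $|\nabla g(z)|\leqslant1$ and $y/b$ is small enough. Then, at this point and in the frame above, the coefficients $W$ and $\Sy$ of the two geometries differ by at most $Cy/b$.
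\end{lem}

\begin{proof}
A vector $v\in\mathbb S^m$ has length $O(y)$ in $\R^n$. Each reciprocal distance in the definition of $F$ is either the same for both sets, or at most $1/b$ for both. So the two norms differ by $O(y/b)$, and Lemma \ref{lem:mixed}(1) applies.
\end{proof}

\subsection{Charts on a regular convex set}\label{sec:charts}

Let $\C$ be regular, with principal curvatures in $[\Lambda^{-1},\Lambda]$. In orthonormal coordinates centered at $x\in\dC$, the boundary is locally the graph of a function $g_0$ over its tangent plane. On a ball whose radius depends only on $\Lambda$, the modulus of continuity of $\nabla^2g_0$ is at most
\begin{equation}\label{eq:modulus}
C(n,\Lambda)\,(\omega_\C(2t)+t).
\end{equation}
Cut off the difference between $g_0$ and its quadratic Taylor polynomial in the annulus $3b\leqslant|z|\leqslant4b$. For $b$ small, this gives a function $g$ which satisfies \eqref{eq:g} with $2\Lambda$ in place of $\Lambda$, such that $g=g_0$ and $|\nabla g|\leqslant1$ for $|z|\leqslant3b$, and $\C=\C_g$ in the Euclidean ball $B(x,3b)$.

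Choose finitely many such charts $(x_i,g_i)$, and functions $\psi_i\in C_c^\infty(B(x_i,b))$ with $\sum\psi_i^2=1$ within distance $b/4$ of $\dC$ and $\sum|\nabla\psi_i|^2\leqslant Cb^{-2}$. By Blaschke's rolling theorem, $\C$ has diameter at most $2\Lambda$ and inradius at least $\Lambda^{-1}$. Fix $o\in\C$ at Euclidean distance at least $(2\Lambda)^{-1}$ from $\dC$, and set
\[
\dd=2+d_\C(o,\cdot).
\]
In $B(x_i,b)$, both $\dd$ and $r$ equal $-\frac12\ln\operatorname{dist}(\cdot,\dC)+O(1)$. Let $f$ be supported in $\{\dd>R\}$ with $R$ large, and write $\psi_if=y^\rho u_i$. Lemma \ref{lem:local} and \eqref{eq:IMS} give
\begin{equation}\label{eq:patch}
Q(f)\geqslant\sum_i\Big(Q_{g_i}(y^\rho u_i)-C\int y\,(|Du_i|^2+u_i^2)\,dz\,dr\Big).
\end{equation}
The constants $b$, $R$ and $C$ depend only on $n$, $\Lambda$ and an upper bound for $\omega_\C$ tending to $0$ at $0$.

\section{The essential spectrum}\label{sec:ess}

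We control the coefficients but not their derivatives, so we use Weyl's criterion at the level of quadratic forms, as in \cite{KL}.

\begin{proof}[Proof of Theorem \ref{thm:ess}]
By \eqref{eq:BCCV}, it suffices to show that $\rho^2+\mu^2$ is in the spectrum for every $\mu\geqslant0$. In one chart, let $f_L=y^\rho u_L$ with
\[
u_L=L^{-1/2}\psi(z)\chi(r/L)\cos(\mu r),
\]
where $\psi$ and $\chi$ are smooth, non-zero, and supported in $\{|z|<b/2\}$ and $(1,2)$ respectively. Then $\|f_L\|\asymp1$ as $L\to\infty$.

Let $f$ be in the form domain with $E(f)+\|f\|^2\leqslant1$, and write $f=y^\rho u$ in the chart. On the support of $u_L$, the functions $u$ and $Du$ are bounded in $L^2(dz\,dr)$. By Lemmas \ref{lem:norms} and \ref{lem:local}, we may replace the coefficients there by \eqref{eq:hG} with $G=H(z)$, at the cost of an error $o(1)$. The cross term $-\rho\sqrt{\det H}\,\partial_r(u_Lu)$ integrates to zero, and $y\nabla_zu_L\to0$ in $L^2$. Hence, uniformly in $f$,
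\[
Q(f_L,f)-\mu^2\int f_Lf\,\Omega=-\int\sqrt{\det H}\,(\partial_r^2u_L+\mu^2u_L)\,u\,dz\,dr+o(1)=o(1).
\]
If $\rho^2+\mu^2$ were not in the spectrum, the functions $(-\Delta-\rho^2-\mu^2)^{-1}f_L$ would be bounded in the form domain. Using them as $f$ would give $\|f_L\|^2=o(1)$, a contradiction.
\end{proof}

\section{Finiteness and absence of eigenvalues}\label{sec:finite}

Theorem \ref{thm:finite} will follow from the next inequality.

\begin{prop}\label{prop:hardy}
There are $\kappa_1,c_1>0$, depending only on $n$ and $\Lambda$, with the following property. Let $b>0$, $R\geqslant1$, and let $g$ satisfy \eqref{eq:g} and
\begin{equation}\label{eq:H}
|H(z')-H(z)|\leqslant\kappa_1r^{-1/2}\,(1+e^r|z'-z|)\qquad\text{for }|z|<b,\ z'\in\R^m,\ r\geqslant R .
\end{equation}
Then $Q_g(y^\rho u)\geqslant c_1\int|Du|^2dz\,dr$ for every test function $u$ on $\{|z|<b,\ r>R\}$.
\end{prop}

We will compare $h$ with the Euclidean norm given by the average of $H$ at scale $y$. The part of the potential in \eqref{eq:Q} which is linear in the difference turns out to be a divergence in $z$, and the quadratic part satisfies a square function estimate. Handling a potential as a divergence is an idea used systematically by Maz'ya and Verbitsky \cite{MV}.

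Until the end of the proof we assume \eqref{eq:H} with some $\kappa_1\leqslant1$, and constants depend only on $n$ and $\Lambda$. We write $\|\cdot\|_2$ for the norm of $L^2(dz\,dr)$. Fix a smooth even probability density $\Theta$ supported in the unit ball of $\R^m$. At each point $(z,r)$, set
\begin{gather*}
G=\int H(z+y\zeta)\Theta(\zeta)\,d\zeta,\qquad \phi(\zeta)=q(\zeta)-G(\zeta,\zeta),\\
\phi^\sharp(\zeta)=\frac{|\phi(\zeta)|}{\jz^2}+\frac{|\nabla\phi(\zeta)|}{\jz},\qquad
\delta^2=\int\phi^\sharp(\zeta)^2\jz^{-2m-2}d\zeta .
\end{gather*}
Derivatives of $\phi$ are always taken in $\zeta$. Note that $\phi^\sharp$ and $\delta$ are bounded.

\subsection{A square function estimate}

For a function $\Gamma(z,r)$, let $[\Gamma]$ be the least constant such that $\|\Gamma u\|_2\leqslant[\Gamma]\,\|Du\|_2$ for all $u$ as in Proposition \ref{prop:hardy}. It satisfies Minkowski's integral inequality. The hypothesis of the next lemma is a Carleson-type version of Hille's non-oscillation condition \cite{Hil}.

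\begin{lem}\label{lem:carleson}
Let $\Gamma$ be continuous. Suppose that, for all $|z_0|<b$ and $r_0\geqslant R$, with $y_0=e^{-r_0}$,
\[
|\Gamma(z_0,r_0)|\leqslant M,\qquad \int_{r_0}^\infty\int_{|z-z_0|<y_0}|\Gamma|^2\,dz\,dr\leqslant \frac{M^2y_0^m}{r_0}.
\]
Then $[\Gamma]\leqslant CM$.
\end{lem}

\begin{proof}
Suppose that $u$ vanishes for $r\geqslant R'$, and let $B(z,r)=\int_r^{R'}|\Gamma(z,r')|^2dr'$. Set
\[
P=\int B(z+y\zeta,r)\Theta(\zeta)\,d\zeta,\qquad P_i=\int B(z+y\zeta,r)\,\zeta_i\Theta(\zeta)\,d\zeta .
\]
On the support of $u$, these functions are $O(M^2/r)$, and
\[
\int|\Gamma(z+y\zeta,r)|^2\Theta(\zeta)\,d\zeta=-\partial_rP-\sum_iy\,\partial_{z_i}P_i .
\]
Multiply by $u^2$ and integrate by parts. Hardy's inequality $\|u/r\|_2\leqslant2\|\partial_ru\|_2$ gives
\[
\int|\Gamma(z,r)|^2u(z-y\zeta,r)^2\,\Theta(\zeta)\,d\zeta\,dz\,dr\leqslant CM^2\int\frac{|u|\,|Du|}{r}\leqslant CM^2\|Du\|_2^2 .
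\]
We conclude with the pointwise bound on $\Gamma$, since $\|u(z,r)-u(z-y\zeta,r)\|_2\leqslant\|Du\|_2$ for $|\zeta|\leqslant1$.
\end{proof}

\begin{lem}\label{lem:square}
For each fixed $\zeta$, we have $[\nabla\phi(\zeta)]\leqslant C\kappa_1\jz^2$. Moreover, $[\delta]\leqslant C\kappa_1$.
\end{lem}

\begin{proof}
We localize Plancherel's formula, as in the Carleson measure estimate of \cite{FS}. The expression
\[
\tfrac12\nabla\phi(\zeta)=\int_0^1H(z+ty\zeta)\zeta\,dt-G\zeta
\]
is linear in $g$ and vanishes on quadratic polynomials. Fix $z_0,r_0$ as in Lemma \ref{lem:carleson}, and let $\eta=\kappa_1r_0^{-1/2}$. For $|z-z_0|<y_0$ and $y\leqslant y_0$, condition \eqref{eq:H} gives
\[
|\nabla\phi(\zeta)|\leqslant C\eta\jz\,(1+\jz y/y_0).
\]
This is the required pointwise bound. It also shows that the range $y_0/\jz\leqslant y\leqslant y_0$ contributes at most $C\eta^2\jz^4y_0^m$ to the integral in Lemma \ref{lem:carleson}.

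For $y\leqslant y_0/\jz$, only the values of $g$ on $B(z_0,2y_0)$ matter. Subtract from $g$ its Taylor polynomial of order two at $z_0$, and cut off between the radii $2y_0$ and $3y_0$. The resulting function $\tilde g$ satisfies $\int|\nabla^2\tilde g|^2\leqslant C\eta^2y_0^m$. With $\tilde g$ in place of $g$, the Fourier transform in $z$ of $\frac12\nabla\phi(\zeta)$ is
\[
-\xi\,(\xi\cdot\zeta)\Big(\int_0^1e^{ity\,\xi\cdot\zeta}dt-\widehat\Theta(y\xi)\Big)\widehat{\tilde g}(\xi).
\]
Its modulus is at most $C\jz^2\min\{y|\xi|,(y|\xi|)^{-1}\}\,|\xi|^2|\widehat{\tilde g}(\xi)|$; for large $y|\xi|$, use $|\xi\cdot\zeta|\,|\int_0^1e^{ity\,\xi\cdot\zeta}dt|\leqslant2/y$. Squaring and integrating against $d\xi\,dy/y$, we find that this range also contributes at most $C\eta^2\jz^4y_0^m$. Lemma \ref{lem:carleson} gives the first claim.

Since $\phi(\zeta)=\int_0^1\zeta\cdot\nabla\phi(t\zeta)\,dt$, we get $[\phi^\sharp(\zeta)]\leqslant C\kappa_1\jz$. Hence $[\delta]^2\leqslant C\kappa_1^2\int\jz^{-2m}d\zeta\leqslant C\kappa_1^2$.
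\end{proof}

\subsection{Cancellation of the first-order terms}

\begin{lem}\label{lem:expansion}
We have $|\Sy-\Sy(h_G)|\leqslant C\delta$ and
\[
\Sy_{nn}-W=\int K(G,\zeta)\phi(\zeta)\,d\zeta+O(\delta^2),
\]
where $K$ is smooth, even in $\zeta$, and satisfies $|K|+|\partial_GK|\leqslant C\jz^{-2m-4}$.
\end{lem}

\begin{proof}
For $t\in[0,1]$, the formulas \eqref{eq:stereo} apply to $q_t(\zeta)=G(\zeta,\zeta)+t\phi(\zeta)$ and its gauge $p_t$. Fix $v\in\mathbb S^m$ with $w\neq0$, so that $\zeta=w/p_t$ and $N$ depend on $t$. Differentiating $q_t(w/p_t)+2a/p_t=1$ gives
\[
\partial_tp_t=\frac{p_t\,\phi(\zeta)}N,\qquad \partial_t\zeta=-\frac{\phi(\zeta)}N\,\zeta,\qquad
\partial_tN=\zeta\cdot\nabla\phi-\phi+\nabla^2q_t(\zeta,\partial_t\zeta)=O(\phi^\sharp\jz^2).
\]
It follows that
\[
|\partial_tp_t|+|\partial_t\nabla p_t|\leqslant C\phi^\sharp(\zeta)\jz^{-1},\qquad|\partial_t^2p_t|\leqslant C\phi^\sharp(\zeta)^2\jz^{-2}.
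\]
We integrate over the sphere, using $dv\asymp\jz^{-2m}d\zeta$ for each $t$, and then in $t$. This gives
\[
\|p_1-p_0\|_{H^1}\leqslant C\delta,\qquad \big\|p_1-p_0-\partial_tp_t|_{t=0}\big\|_{L^1}\leqslant C\delta^2 .
\]
The even part of $p_1-p_0$ is $h-h_G$, so Lemma \ref{lem:mixed}(2) proves the first claim.

The functional $\Sy_{nn}-W$ vanishes at $h_G$. If $\Psi_G$ is its kernel in Lemma \ref{lem:mixed}(2), we get the second claim with
\[
K(G,\zeta)=c_n|X|^{-n-1}\Psi_G(X/|X|),\qquad X=\big(\zeta,\tfrac12(1-G(\zeta,\zeta))\big).
\]
This is even in $\zeta$. The bounds follow from $|X|\asymp\jz^2$ and $|\partial_GX|\leqslant C|X|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hardy}]
The first term of \eqref{eq:Q} is at least $2c_1\|Du\|_2^2$ for some $c_1>0$. It suffices to show that the other two are $O(\kappa_1\|Du\|_2^2)$. By Lemma \ref{lem:square}, this bound holds for $\int\delta|u||Du|$ and $\int\delta^2u^2$, so we may discard errors of these two types.

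By Lemma \ref{lem:expansion} and \eqref{eq:hG}, the second term reduces to
\[
-\rho\int\sqrt{\det G}\;\partial_r(u^2)=\rho\int u^2\,\partial_r\sqrt{\det G}.
\]
We have $\partial_rG=-\sum_iy\,\partial_{z_i}G_i$, where
\[
G_i=\int H(z+y\zeta)\,\zeta_i\Theta(\zeta)\,d\zeta,\qquad\text{and}\qquad y\,\partial_{z_i}G=-\int H(z+y\zeta)\,\partial_i\Theta(\zeta)\,d\zeta .
\]
Both $\zeta_i\Theta$ and $\partial_i\Theta$ have integral zero, and $H(z+y\zeta)=G+\frac12\nabla^2\phi(\zeta)$. An integration by parts in $\zeta$ therefore gives $|G_i|+|y\nabla_zG|\leqslant C\delta$. An integration by parts in $z$ now bounds $\int u^2\partial_r\sqrt{\det G}$ by $C\int(\delta|u||Du|+\delta^2u^2)$.

By Lemma \ref{lem:expansion}, the third term reduces to $\rho^2\int u^2K(G,\zeta)\phi(\zeta)\,d\zeta\,dz\,dr$. As $K$ is even, we may replace $\phi$ by its even part, which is
\[
\int_{-1}^1(1-|t|)H(z+ty\zeta)(\zeta,\zeta)\,dt-G(\zeta,\zeta)=y\,\zeta\cdot\nabla_zZ_\zeta ,
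\]
where
\begin{align*}
Z_\zeta&=\frac{\zeta}{y}\cdot\Big(\int_{-1}^1(1-|t|)\nabla g(z+ty\zeta)\,dt-\int\nabla g(z+y\zeta')\Theta(\zeta')\,d\zeta'\Big)\\
&=\frac{\zeta}{2}\cdot\Big(\int_{-1}^1(1-|t|)\nabla\phi(t\zeta)\,dt-\int\nabla\phi(\zeta')\Theta(\zeta')\,d\zeta'\Big).
\end{align*}
The last equality holds because both averages are taken against even probability measures. Lemma \ref{lem:square} gives $[Z_\zeta]\leqslant C\kappa_1\jz^3$. So, for fixed $\zeta$, an integration by parts in $z$ yields
\[
\Big|\int u^2K(G,\zeta)\,y\,\zeta\cdot\nabla_zZ_\zeta\,dz\,dr\Big|
\leqslant C\jz^{-2m-3}\int|Z_\zeta u|\,(|Du|+\delta|u|)\leqslant C\kappa_1\jz^{-2m}\|Du\|_2^2 .
\]
This is integrable over $\zeta\in\R^m$. Taking $\kappa_1$ small ends the proof.
\end{proof}

\subsection{From infinity to the whole convex set}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\kappa_1$ be given by Proposition \ref{prop:hardy} for $2\Lambda$. The constants of Section \ref{sec:charts} are uniform over $\mathcal K$. By \eqref{eq:modulus}, if $\kappa=\kappa(n,\Lambda)$ is small and $r$ is large, then in each chart $|H(z')-H(z)|\leqslant\kappa_1r^{-1/2}$ whenever $|z|,|z'|\leqslant3b$ and $|z-z'|\leqslant e^{-r}$. Subdividing segments gives \eqref{eq:H} for $|z'|\leqslant3b$. For $|z'|>3b$ and $r$ large, \eqref{eq:H} holds because $H$ is bounded.

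We now apply Proposition \ref{prop:hardy} in \eqref{eq:patch}. Since $\|u/r\|_2\leqslant2\|Du\|_2$ and $r^2y\to0$, the error terms are absorbed. So there are $R,c>0$, uniform over $\mathcal K$, such that
\begin{equation}\label{eq:hardyinfty}
Q(f)\geqslant c\int f^2\dd^{-2}\,\Omega\qquad\text{if $f$ is supported in }\{\dd\geqslant R\}.
\end{equation}
Define $\gamma>0$ by $n\gamma^2=\min\{c,1/8\}$, and let $\vartheta=\min\{\pi/2,\ \gamma\ln^+(\dd/R)\}$. As $\dd$ is $1$-Lipschitz, $\sigma(d\vartheta,d\vartheta)\leqslant n\gamma^2\dd^{-2}$. Apply \eqref{eq:IMS} to the pair $\cos\vartheta$, $\sin\vartheta$, and \eqref{eq:hardyinfty} to $f\sin\vartheta$. For every test function $f$, we get
\[
Q(f)\geqslant Q'(f\cos\vartheta),\qquad\text{where}\quad Q'(f):=Q(f)-\frac18\int f^2\dd^{-2}\,\Omega .
\]
The function $f\cos\vartheta$ is supported in the compact ball $\{\dd\leqslant R'\}$, with $R'$ uniform over $\mathcal K$. By Rellich's theorem, $Q'$ is non-negative on a subspace of finite codimension among the functions supported in this ball. This proves (1).

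For (2), let $\C_k\in\mathcal K$ converge to $\mathcal E$, and take for $o$ the center of $\mathcal E$. For large $k$, the balls $\{\dd\leqslant R'\}$ of $\C_k$ lie in a fixed compact set $B\subset\mathcal E$. For $f$ supported in $B$, Lemma \ref{lem:hyp} gives
\[
Q'_{\mathcal E}(f)\geqslant\tfrac12Q_{\mathcal E}(f)\geqslant c'\big(E_{\mathcal E}(f)+\|f\|_{\mathcal E}^2\big)
\]
with $c'>0$. On $B$, the norms and the distances of $\C_k$ converge uniformly to those of $\mathcal E$, and hence so do the coefficients of $Q'$. For large $k$, the form $Q'_{\C_k}$ is thus non-negative on functions supported in $B$, and so $Q_{\C_k}\geqslant0$. Theorem \ref{thm:ess} concludes.
\end{proof}

\section{Infinitely many eigenvalues}\label{sec:infinite}

We will see that an oscillation of the curvature, of amplitude $\eps$ and wavelength $e^{-R}$, acts as an attractive potential of mass comparable to $\eps^2$ near $r=R$. It creates an eigenvalue once $\eps^2$ is large compared with $1/R$.

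\subsection{A periodic model}

Let $g(z)=\frac12|z|^2-\eps\cos z_1$, with $0\leqslant\eps\leqslant\frac12$. Let $\overline W(r)$ and $\overline S(r)$ be the means in $z$ of the periodic functions $W$ and $\Sy_{nn}$. By Lemmas \ref{lem:norms} and \ref{lem:mixed}(1), both equal $W_++O(e^{-r})$ for $r\geqslant0$, where
\[
W_+=\frac1{2\pi}\int_0^{2\pi}\sqrt{1+\eps\cos t}\,dt=1-\frac{\eps^2}{16}+O(\eps^3).
\]
Since $|q(\zeta)-|\zeta|^2|\leqslant4\eps|\zeta|/y$, formula \eqref{eq:p} shows that both equal $1+O(e^{r})$ for $r\leqslant0$. These estimates are uniform in $\eps$. Define
\[
\mathcal I(\eps)=\rho\,(W_+-1)+\rho^2\int_\R(\overline S-\overline W)\,dr .
\]

\begin{prop}\label{prop:sign}
There is $\gamma_n>0$ such that $\mathcal I(\eps)=-\gamma_n\eps^2+O(\eps^3)$.
\end{prop}

We prove this by integrating over chords, as in the Crofton formulas of \cite{AF}. An oriented non-vertical chord has endpoints $x^\pm=(z^\pm,g(z^\pm))$, with $z^+=z^-+\ell e$, $\ell>0$ and $e\in\mathbb S^{m-1}$. Its unit speed parametrization is $\beta x^-+\alpha x^+$, where
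\[
\alpha=\frac{1+\theta}2,\qquad\beta=\frac{1-\theta}2,\qquad\theta=\tanh\tau .
\]
A dot denotes $\partial_\tau$, so $\dot\alpha=2\alpha\beta$. Let $\av$ be the mean in which $z^-$ is uniform modulo $2\pi$, $e$ is uniform, and $\tau$ has density proportional to $\cosh^{-m}\tau$. For $\Phi$ bounded with bounded derivative, integration by parts gives
\begin{equation}\label{eq:ibp}
\av[\dot\Phi]=m\,\av[\theta\Phi],\qquad \av[(n\theta^2-1)\Phi]=\av[\theta\dot\Phi].
\end{equation}
Let $c$ be the first coordinate of $e$. For a measure $\mu$ on $[0,1]$, put $k(\mu)=\int\cos(z_1^-+t\ell c)\,d\mu(t)$. We will use the probability measures
\[
P=\tfrac12(\delta_0+\delta_1),\qquad U=dt,\qquad T=2\min\{t/\alpha,(1-t)/\beta\}\,dt,
\]
and the logarithmic energy $\Lo(\mu,\mu')=-\iint\ln|t-t'|\,d\mu(t)\,d\mu'(t')$. If $\mu_-$ and $\mu_+$ are the normalized restrictions of $T$ to $[0,\alpha]$ and $[\alpha,1]$, then
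\begin{equation}\label{eq:T}
T=\alpha\mu_-+\beta\mu_+,\qquad \dot T=2\alpha\beta(\mu_+-\mu_-).
\end{equation}

\begin{lem}\label{lem:crofton}
We have $\mathcal I(\eps)=\frac m8\big(\Sigma-\frac{m+2}{8(m+1)}\big)\eps^2+O(\eps^3)$, where
\[
\Sigma=\av\Big[\frac{3(m+1)}{4(m+2)}\Lo(\dot T,\dot T)-\frac{m+2}2\,\theta\Lo(\dot T,P)+\frac{3m}2\,\theta\Lo(\dot T,U)-\frac{3(m-2)}4\,\theta\Lo(\dot T,T)\Big].
\]
\end{lem}

\begin{proof}
\emph{The measure on chords.} Let $L_\pm(z,s)=s-g(z^\pm)-\nabla g(z^\pm)\cdot(z-z^\pm)$ and $B_\pm=L_\pm(x^\mp)$. The Hilbert form is $\frac12(dL_-/L_--dL_+/L_+)$, where the differentials are taken with $z^\pm$ frozen. In the coordinates $(z^-,z^+,\tau)$, this reads
\[
A=d\tau+\tfrac12\big(d_{z^+}\ln B_--d_{z^-}\ln B_+\big).
\]
Hence $|A\wedge dA^m|$ is a constant multiple of $J\ell^{-2m}dz^-dz^+d\tau$, where
\[
J=\big|\det\big(\tfrac{\ell^2}4(M_-+M_+)\big)\big|,\qquad M_\pm=\big(\partial_{z_i^-}\partial_{z_j^+}\ln B_\pm\big)_{i,j}.
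\]
Vertical directions have measure zero, since $S_h$ has bounded density. With $\xi=\nabla g(z^+)-\nabla g(z^-)$,
\[
M_-=-\frac{H(z^-)}{B_-}\Big(I-\frac{\ell\,e\xi^T}{B_-}\Big),\qquad
M_+=-\Big(I-\frac{\ell\,\xi e^T}{B_+}\Big)\frac{H(z^+)}{B_+}.
\]
We have $B_\pm=\frac12\ell^2(1+O(\eps))$ and $B_-+B_+=\ell\,\xi\cdot e=\ell^2(1+\eps c^2k(U))$. In particular,
\[
|\det M_\pm|=\det H(z^\pm)\,B_\mp B_\pm^{-m-1}.
\]
Both matrices $\frac12\ell^2M_\pm$ equal $2ee^T-I+O(\eps)$. Up to $O(\eps^2)$, the number $J$ is therefore the geometric mean of the absolute values of their determinants. So, uniformly over all chords,
\begin{equation}\label{eq:J}
J=1+\eps k(P)-m\eps c^2k(U)+O(\eps^2).
\end{equation}

\emph{Integration along the chords.} The integral formula for the error of linear interpolation gives $y^2=\alpha\beta\ell^2(1+\eta)$, with $\eta=\eps c^2k(T)$. Put $\nu=\frac12\ln(1+\eta)$. Then $r=\ln(2\cosh\tau/\ell)-\nu$ and $\dot r=\theta-\dot\nu$. The translations of $z$ by $(2\pi\mathbb Z)^m$ lift to affine automorphisms of $\C_g$ preserving $r$. We apply \eqref{eq:liouville} on the quotient, with the weight $y^mX(r)$, where $X\in C_c^\infty(\R)$:
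\[
\int\overline WX\,dr=\int_0^\infty\av\big[Je^{m\nu}X(r)\big]\frac{d\ell}\ell,\qquad
\int\overline SX\,dr=n\int_0^\infty\av\big[Je^{m\nu}\dot r^2X(r)\big]\frac{d\ell}\ell .
\]
The normalizing constant is the right one because it is so for $\eps=0$. Subtract, and use the second identity of \eqref{eq:ibp} with $\Phi=Je^{m\nu}X(r)$. As $\theta\dot r=\dot r^2+\dot\nu\dot r$, we obtain
\[
\int(\overline S-\overline W)X\,dr=\frac1n\int\overline SX'\,dr+\int_0^\infty\av\Big[Je^{m\nu}\big((n\dot\nu^2-(n+1)\theta\dot\nu)X(r)+\dot\nu\dot rX'(r)\big)\Big]\frac{d\ell}\ell .
\]
By \eqref{eq:T}, $\dot T$ has mass zero and a density of uniformly bounded variation. Hence
\begin{equation}\label{eq:dom}
|\dot\eta|\leqslant C\eps\min\{\ell|c|,(\ell|c|)^{-1}\}.
\end{equation}
Take $X(r)=X_0(r/L)$ with $X_0=1$ near $0$, and let $L\to\infty$. Then $\int\overline SX'\,dr\to1-W_+$, and dominated convergence gives
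\begin{equation}\label{eq:I}
\mathcal I(\eps)=\Big(\rho-\frac{\rho^2}n\Big)(W_+-1)+\rho^2\int_0^\infty\av\big[Je^{m\nu}(n\dot\nu^2-(n+1)\theta\dot\nu)\big]\frac{d\ell}\ell .
\end{equation}

\emph{Expansion in $\eps$.} The first term of \eqref{eq:I} is $-\frac{m(m+2)}{64(m+1)}\eps^2+O(\eps^3)$. By \eqref{eq:J}, the expression under $\av$ is
\[
\frac{m+1}4\dot\eta^2-\frac{m+2}2\,\theta\dot\eta\Big(1+\eps k(P)-m\eps c^2k(U)+\frac{m-2}2\eta\Big)+O(\eps^2|\dot\eta|).
\]
The remainder contributes $O(\eps^3)$ by \eqref{eq:dom}, and the term of order $\eps$ has mean zero in $z^-$. Since $\dot T$ has mass zero, Frullani's integral gives, for $c\neq0$,
\[
\int_0^\infty\av_{z^-}\big[k(\dot T)k(\mu)\big]\frac{d\ell}\ell
=\frac12\int_0^\infty\iint\cos(\ell c(t-t'))\,d\dot T(t)\,d\mu(t')\,\frac{d\ell}\ell=\frac12\Lo(\dot T,\mu).
\]
Finally, $\av[c^2]=1/m$ and $\av[c^4]=3/(m(m+2))$. The integral in \eqref{eq:I} is thus $\frac{\Sigma}{2m}\eps^2+O(\eps^3)$.
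\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sign}]
Write $\{\Phi\}=\Phi(\alpha,\beta)+\Phi(\beta,\alpha)$ and $Y=\frac\alpha\beta\ln\alpha$. The second derivative in $t$ of the density of $T$ is $2\big(\frac1\alpha\delta_0-\frac1{\alpha\beta}\delta_\alpha+\frac1\beta\delta_1\big)$. Integrating by parts, we find
\[
\Lo(T,P)=\tfrac32+\tfrac12\{Y\},\qquad
\Lo(T,U)=\tfrac{11}6+\tfrac13\{Y-\alpha\ln\alpha\},\qquad
\Lo(T,T)=\tfrac{25}{12}+\tfrac13\{Y-\alpha\ln\alpha\}.
\]
Letting $\alpha\to1$ in the last formula and rescaling gives $\Lo(\mu_-,\mu_-)=\frac74-\ln\alpha$ and $\Lo(\mu_+,\mu_+)=\frac74-\ln\beta$. So, by \eqref{eq:T},
\[
\Lo(\dot T,\dot T)=4\alpha\beta\big(\alpha\Lo(\mu_-,\mu_-)+\beta\Lo(\mu_+,\mu_+)-\Lo(T,T)\big)
=-\tfrac43\big(\alpha\beta+\{(\alpha+\theta\alpha\beta)\ln\alpha\}\big).
\]
Set
\[
\mathsf h=-2\,\av[\alpha\ln\alpha]>0,\qquad \mathsf a=\av[\theta\dot Y],\qquad \mathsf b=\av[\theta\alpha\beta\ln\alpha].
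\]
By \eqref{eq:ibp}, $\av[\theta^2]=1/n$. We have $\dot Y=2Y+2\alpha$ and $\theta Y=Y-2\alpha\ln\alpha$, so $\mathsf a=2(\av[Y]+\mathsf h)+1/n$. The first identity of \eqref{eq:ibp}, applied to $Y$ and to $\alpha\beta\ln\alpha$, gives $2\av[Y]+1=m(\av[Y]+\mathsf h)$ and $(m+2)\mathsf b=\av[\alpha\beta]$. Therefore
\[
(m-2)\,\mathsf a=\frac{3m}{m+1}-4\mathsf h,\qquad \mathsf b=\frac m{4(m+1)(m+2)}.
\]
Using the symmetry $\tau\mapsto-\tau$, we obtain
\begin{gather*}
\av[\Lo(\dot T,\dot T)]=\tfrac43\big(\mathsf h-(m+4)\mathsf b\big),\qquad \av[\theta\Lo(\dot T,P)]=\mathsf a,\\
\av[\theta\Lo(\dot T,U)]=2\,\av[\theta\Lo(\dot T,T)]=\tfrac23(\mathsf a-2\mathsf b).
\end{gather*}
Hence
\[
\Sigma=\frac{m+1}{m+2}\big(\mathsf h-(m+4)\mathsf b\big)+\frac{m-2}4\,\mathsf a-\frac{3m+2}2\,\mathsf b
=\frac{m+2}{8(m+1)}-\frac{\mathsf h}{m+2}-\frac1{(m+1)(m+2)^2}.
\]
By Lemma \ref{lem:crofton}, the proposition holds with
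\[
\gamma_n=\frac m{8(m+2)}\Big(\mathsf h+\frac1{(m+1)(m+2)}\Big)>0.\qedhere
\]
\end{proof}

\subsection{Construction of the examples}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Every regular convex set is a $C^2$-limit of smooth ones whose boundary is, near some point, the graph of a quadratic form. After an affine change of coordinates, we may thus start from a smooth regular set which equals $\{s>\frac12|z|^2\}$ near the origin.

Let $K>0$, to be chosen below. Set $\eps_j=Kj^{-1/2}$, $b_j=e^{-2j}$ and $z^j=(10b_j,0,\dots,0)$. The balls $B(z^j,3b_j)$ are disjoint. Fix $\psi\in C_c^\infty(B(0,3))$ equal to $1$ on $B(0,2)$, and define $\C$ by replacing $\frac12|z|^2$ with
\[
\frac12|z|^2-\sum_{j\geqslant j_0}\eps_je^{-16j}\,\psi\Big(\frac{z-z^j}{b_j}\Big)\cos(e^{8j}z_1).
\]
The $j$-th term has $C^2$-norm $O(\eps_j)$. So the sum is $C^2$, and tends to $0$ in $C^2$ as $j_0\to\infty$. In particular, $\C$ is regular for large $j_0$. The Hessian of the $j$-th term has modulus of continuity at most
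\[
C\eps_j\min\{1,e^{8j}t\}\leqslant C'K|\ln t|^{-1/2}\qquad(0<t\leqslant\tfrac12).
\]
The supports being disjoint, $\omega_\C(t)=O(|\ln t|^{-1/2})$.

Over $B(z^j,2b_j)$, the boundary of $\C$ is the graph of $g_j(z)=\frac12|z|^2-\eps_je^{-16j}\cos(e^{8j}z_1)$. The linear map $(z,s)\mapsto(e^{8j}z,e^{16j}s)$ sends $\C_{g_j}$ to the periodic model with parameter $\eps_j$. It preserves our frames and changes $r$ into $r-8j$. Fix $\psi_0\in C_c^\infty(B(0,1))$ with $\int\psi_0^2=1$, and $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $\chi_j=\chi(\cdot/j)$ and, in the coordinates of $\C_{g_j}$,
\[
f_j=y^\rho\,b_j^{-m/2}\,\psi_0\Big(\frac{z-z^j}{b_j}\Big)\chi_j(r-8j).
\]
On the support of $f_j$, we have $6j\leqslant r\leqslant10j$, so $y/b_j\leqslant e^{-4j}$. To compute $Q(f_j)$, we replace $\C$ by $\C_{g_j}$ using Lemma \ref{lem:local}, and drop the $z$-derivatives in \eqref{eq:Q}. We then replace the coefficients, which are bounded and have period $2\pi e^{-8j}$, by their means in $z$. Each of these three steps costs $O(je^{-4j})$. For large $j$, this gives
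\begin{align*}
Q(f_j)&=\int\Big(\overline S\,(\chi_j')^2-\rho\,\overline S\,(\chi_j^2)'+\rho^2(\overline S-\overline W)\chi_j^2\Big)dr+O(je^{-4j})\\
&\leqslant\mathcal I(\eps_j)+\frac{C_0}j=\frac{C_0-\gamma_nK^2}j+O(K^3j^{-3/2}),
\end{align*}
where $C_0$ depends only on $n$. Choose $K$ with $\gamma_nK^2>C_0$. Then $Q(f_j)<0$ for all large $j$. The $f_j$ have disjoint supports, so $\Nb(\C)=\infty$. This proves the density statements.

Finally, on a fixed finite-dimensional space of test functions, $Q$ depends continuously on $\C$. So each set $\{\Nb\geqslant k\}$ is open, and $\{\Nb=\infty\}$ is a $G_\delta$.
\end{proof}

\end{document}
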